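\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\title{Curvature Functions on Open Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MB}{\mathbb M}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\epf}{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
For an arbitrary noncompact surface with a conformal structure, we determine
which smooth functions become, after composition with a diffeomorphism
isotopic to the identity, the Gauss curvature of a complete conformal metric.
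No assumption is made on the topology of the surface or on the sign or growth
of the function. As a consequence we solve the Kazdan--Warner problem of
describing the curvatures of complete metrics on every open surface,
extending the answer given by Kazdan, Warner and Burago for surfaces of
finite type.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a connected, noncompact surface without boundary,
orientable or not, with a conformal class $[g_0]$. If $K_0$ is the
Gauss curvature of $g_0$ and $\Delta_0$ its Laplacian, the metric
$e^{2u}g_0$ has curvature $K$ exactly when
\begin{equation}
\Delta_0 u+Ke^{2u}=K_0.
\label{1.1}
\end{equation}
Whether (\ref{1.1}) can be solved depends delicately on $K$, already on
the plane; see \cite{Sa}, \cite{Ni}, and, for surfaces of finite type,
\cite{HT}. Kazdan and Warner posed two related problems. The first is to
describe all the curvature functions that a given surface carries. The
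second, which is finer, is to describe the curvatures of the metrics
conformally equivalent to $g_0$; this amounts to solving (\ref{1.1}) with
$K$ replaced by $K\circ\psi$, for some diffeomorphism $\psi$. On a closed
surface they showed that in both problems the only obstruction is the sign
condition imposed by the Gauss--Bonnet formula \cite{KW1}, \cite{KW3}.

On an open surface one asks for complete metrics. The first problem was
solved for the plane in \cite{KW2}, and for surfaces of finite topological
type by Burago \cite{Bu}. To our knowledge it has remained open for surfaces
of infinite type, as has the second problem for general conformal
structures. We solve both here. Let us call $K\in C^\infty(M)$
{\it realizable} if there is a diffeomorphism $\psi$, isotopic to the
identity, such that $K\circ\psi$ is the curvature of a complete metric
in $[g_0]$.

Two features of the conformal structure enter the answer. An end of $M$ is a
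{\it puncture} if it has a closed neighborhood conformally equivalent to
$\{0<|z|\le 1\}$. The surface is {\it exceptional} if it is conformally
equivalent to $\CC$, to $\CC^*=\CC\setminus\{0\}$, or to the M\"obius band
$\MB=\CC^*/(z\sim -1/\bar z)$. These are the noncompact surfaces conformally
covered by $\CC$. By the uniformization theorem, every other $M$ has a
Poincar\'e metric $g_P$, that is, a complete conformal metric of
curvature $-1$.

\begin{theorem} A function $K\in C^\infty(M)$ is realizable if and only if
the following hold.
\begin{itemize}
\item[A)] At each puncture, $\liminf K\le 0$.
\item[B)] If an end is not a puncture, each of its neighborhoods contains a
point where $K<0$.
\item[C)] If $K\ge 0$ on all of $M$, then either $M$ is conformally
equivalent to $\CC$, or $M$ is exceptional and $K\equiv 0$.
\item[D)] If $M$ is exceptional and $K\le 0$ on all of $M$, then
$\limsup_{x\to\infty}K(x)=0$.
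\end{itemize}
\label{t1.1}
\end{theorem}

It follows that $K$ is the curvature of a complete metric conformally
equivalent to $g_0$ if and only if $K\circ\varphi$ satisfies A)--D) for some
diffeomorphism $\varphi$; only the permutation of the ends induced by
$\varphi$ matters. Letting the conformal structure vary, we obtain the answer
to the first problem. An end is {\it annular} if it has a closed
neighborhood diffeomorphic to $S^1\times[0,\infty)$.

\begin{corollary} A smooth function $K$ on a connected open surface $M$ is
the curvature of a complete metric if and only if
\begin{itemize}
\item[a)] $\liminf K\le 0$ at each annular end;
\item[b)] $K$ takes negative values in every neighborhood of each of the
other ends;
\item[c)] $K$ is negative somewhere, or $M$ is the plane, or $K\equiv 0$
and $M$ is the cylinder or the M\"obius band.
\end{itemize}
\label{c1.2}
\end{corollary}

The necessity of A)--D) follows from classical theorems and is checked in
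\S{2}. For sufficiency we use an idea of Kazdan and Warner \cite{KW3},
\cite{KW4}: one makes $K\circ\psi$ close, in an integral norm, to the
curvature of a known metric, and then perturbs that metric. In our setting
there may be uncountably many ends, with no control of the geometry, and the
linearized equation need not be Fredholm on $L^2(M)$. In \S{3} we show that
the perturbation can nevertheless be made, with a bounded conformal factor,
if the error decays fast enough. In \S{4} we show that every rate of decay
can be achieved. What remains is to find a complete conformal metric whose
curvature, near each end, lies in the closure of the range of $K$ there. In
\S{5} we obtain one from the Poincar\'e metric, by exhaustion and barriers.
The three exceptional surfaces are treated in \S{6}. Section 7 contains the
proof of Corollary \ref{c1.2}, and a version of Theorem \ref{t1.1} for
metrics uniformly comparable to $g_P$.

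Here are some examples of what the theorem says.
\begin{itemize}
\item The constant $-1$ is realizable exactly on the surfaces that are not
exceptional, and the constant $0$ exactly on those that are.
\item If $M$ is not exceptional, every negative function is realizable,
however fast it grows or decays.
\item On $\CC$, the function $-(1+|z|^2)^{-1}$ is realizable, although
(\ref{1.1}) has no solution for this $K$ \cite{Sa}. So $\psi$ cannot be
omitted.
\item On $\CC\setminus\ZZ$, a function is realizable if and only if its
lower limit at each integer is $\le 0$ and it is negative on an unbounded
subset of $\CC$.
\item On a surface of infinite genus with one end, $K$ is realizable if and
only if $\{K<0\}$ is not relatively compact.
\end{itemize}

\section{Necessary conditions}

We fix an exhaustion $C_1\subset\subset C_2\subset\subset\cdots$ of $M$ by
compact, connected, smoothly bounded sets, such that no component of
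$M\setminus C_n$ is relatively compact, and put $C_0=\emptyset$. Each
$M\setminus C_n$ has finitely many components. We write $U_n(x)$ for the one
containing a point $x$, and $U_n(e)$ for the one that is a neighborhood of an
end $e$. The space of ends is compact, and the punctures are isolated in it.

We use the following theorem of Huber \cite{Hu}, which includes the
Cohn-Vossen inequality. {\it If $S$ is a complete surface and the negative
part of its curvature is integrable, then $S$ is conformally equivalent to a
closed surface with finitely many points removed, and
$\int_S K\,dA\le 2\pi\chi(S)$.} The nonorientable case follows from the
orientable one. Indeed, the deck transformation of the double cover extends
to an anticonformal involution of the compactification, and such a map has
no isolated fixed points.

\begin{proposition} A realizable function satisfies A)--D).
\label{p2.1}
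\end{proposition}
\pf A diffeomorphism isotopic to the identity fixes each end, so we may
assume that $K$ itself is the curvature of a complete metric $g\in[g_0]$.

Each end is the limit of a minimizing geodesic ray. If $K\ge c>0$ near the
end, this ray would contain conjugate points. This gives A).

Suppose $K\ge 0$ on $U=U_n(e)$. Attach disks to the boundary circles of
$\overline U$ and extend the metric over them. Huber's theorem applies to the
resulting surface, so $e$ is a puncture. This gives B).

If $K\ge 0$ on $M$, then all ends are punctures and
$0\le\int K\,dA\le 2\pi\chi(M)$. Either $\chi(M)=1$ and $M$ is $\CC$, or
$\chi(M)=0$, $K\equiv 0$, and $M$ is $\CC^*$ or $\MB$. This gives C).

Finally, suppose that $K\le 0$ on $M$ and that $K\le -c<0$ outside a compact
set $B$. Solving a Dirichlet problem and cutting off, we find
$w\in C_0^\infty(M)$ with $\Delta_g w=1$ on $B$. For small $\ep>0$, the
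curvature $(K-\ep\Delta_g w)e^{-2\ep w}$ of $e^{2\ep w}g$ has a negative
upper bound. A surface covered by $\CC$ has no such conformal metric, by
Ahlfors' lemma \cite{Ah}; see also \cite{MT}, \S{7}. This gives D).
\epf

\section{Perturbation of the curvature equation}

It is convenient to start from metrics whose curvature may jump. We consider
$g_1=e^{2v}g_0$ with $v\in W^{2,2}_\loc$ and $\Delta_0v\in L^\infty_\loc$.
Then $v$ is $C^1$, and the curvature $k=(K_0-\Delta_0v)e^{-2v}$ is locally
bounded. Pointwise statements about $k$ are meant almost everywhere. In this
section $\Delta$ and the $L^2$ norms refer to $g_1$, and we set
$A_j=C_j\setminus C_{j-1}$. The space $C_b$ of bounded continuous functions
on $M$ carries the sup norm.

Take $V\in L^\infty_\loc$ with $V\ge 0$ and $V\not\equiv 0$. For
$\sigma\in L^2_\loc$, let $G_n\sigma$ solve $(-\Delta+V)w=\sigma$ in $C_n$,
with $w=0$ on $\pa C_n$. By the maximum principle, if $\sigma\ge 0$ then
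$G_n\sigma$ is nonnegative and increases with $n$. Let $\mathcal D$ be the
space of those $\sigma$ for which the functions $G_n|\sigma|$ are uniformly
bounded. For $\sigma\in\mathcal D$, interior estimates show that
$G\sigma=\lim G_n\sigma$ lies in $C_b\cap W^{2,2}_\loc$, and
\begin{equation}
(-\Delta+V)G\sigma=\sigma,\qquad |G\sigma|\le G|\sigma|.
\label{3.1}
\end{equation}

\begin{lemma} We have $V\in\mathcal D$ and $GV\le 1$. There are constants
$c_j$ such that $\sigma\in\mathcal D$ and
\begin{equation}
\bigl\|G|\sigma|\bigr\|_\infty\le\sum_j c_j\,\|\sigma\|_{L^2(A_j)}
\label{3.2}
\end{equation}
whenever the right side is finite. For each compact $B$, the operator
$\sigma\mapsto (G\sigma)|_B$ on $L^2(B)$ is compact and self-adjoint.
\label{l3.1}
\end{lemma}
\pf Since $(-\Delta+V)1=V$, the maximum principle gives $G_nV\le 1$.

Let $\sigma\in L^2(B)$ be nonnegative. Choose $m$ such that
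$B\subset\inte C_m$ and $V\not\equiv 0$ on $C_m$. As $C_m$ is connected, the
Poincar\'e inequality gives, for $w=G_n\sigma$ and $n>m$,
\[
\|w\|^2_{L^2(C_m)}\le C\int_{C_n}\bigl(|dw|^2+Vw^2\bigr)\,dA
=C\int_B\sigma w\,dA .
\]
Thus $\|w\|_{L^2(C_m)}\le C\|\sigma\|_{L^2}$, with $C$ independent of $n$.
Interior estimates now bound $w$ in $W^{2,2}$, and hence uniformly, on a
neighborhood of $B$. Outside $B$ the function $w$ is subharmonic, and it
vanishes on $\pa C_n$, so the uniform bound holds on all of $C_n$. Taking
$B=\overline{A_j}$ and summing over $j$, we get (\ref{3.2}). Compactness
follows from the $W^{2,2}$ bound, and self-adjointness from that of the $G_n$.
\epf

For the rest of this section we assume that one of the following holds:
\begin{itemize}
\item[I)] $k\le 0$ and $k\not\equiv 0$. In this case we put $D=\emptyset$.
\item[II)] $k\le 0$ outside a compact set, and a smoothly embedded closed
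disk $D\subset M$ is given.
\end{itemize}
Write $k=k_+-k_-$, let $1_D$ be the indicator function of $D$, and set
\begin{equation}
V=2k_-+1_D,\qquad W=2k_++1_D.
\label{3.3}
\end{equation}
Then $V\not\equiv 0$, the function $W$ is bounded and has compact support,
and $W-V=2k$. We use the operator $G$ associated with this $V$. Since
$|k|\le V+W$, Lemma \ref{l3.1} shows that $k\in\mathcal D$.

In case II) the linearized curvature equation may have a cokernel. We remove
it by allowing an error supported in $D$.

\begin{lemma} There are a finite-dimensional space
$E\subset C_0^\infty(\inte D)$ and bounded linear maps $S:C_b\to C_b$ and
$T:C_b\to E$ such that
\begin{equation}
Sy=y+G(W\,Sy+Ty),\qquad \forall\ y\in C_b.
\label{3.4}
\end{equation}
\label{l3.2}
\end{lemma}
\pf In case I) we have $W=0$, and we take $E=0$ and $S=I$.

In case II), let $B$ be a compact set containing the support of $W$, so that
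$D\subset B$. The operator $I-WG$ on $L^2(B)$ is Fredholm. The orthogonal
complement $N$ of its range consists of the $\zeta$ with $\zeta=G(W\zeta)$ on
$B$. For such $\zeta$, the function $\tilde\zeta=G(W\zeta)$ extends $\zeta$
to $M$ and satisfies $\Delta\tilde\zeta+2k\tilde\zeta=0$. If $\zeta$ is also
orthogonal to $C_0^\infty(\inte D)$, then $\tilde\zeta$ vanishes on $D$, and
hence on $M$, by unique continuation \cite{Ar}. Therefore the orthogonal
projection of $C_0^\infty(\inte D)$ to $N$ is onto, and we choose a
finite-dimensional subspace $E$ that projects onto $N$.

The map $(\sigma,\phi)\mapsto\sigma-WG\sigma-\phi$, from $L^2(B)\times E$ to
$L^2(B)$, is now surjective, so it has a bounded right inverse. Apply this
inverse to $Wy$ to get $(\sigma,\phi)$, and put $Sy=y+G\sigma$, $Ty=\phi$.
Then $W\,Sy+Ty=\sigma$, which gives (\ref{3.4}).
\epf

\begin{proposition} Fix a norm on $E$. For each $\delta>0$ there are numbers
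$\ep_j>0$ with the following property. If $\|f\|_{L^2(A_j)}\le\ep_j$ for all
$j$, then there exist $u\in C_b\cap W^{2,2}_\loc$ and $\phi\in E$ such that
$\|u\|_\infty+\|\phi\|\le\delta$ and
\begin{equation}
-\Delta u+k=(k+f)e^{2u}+\phi.
\label{3.5}
\end{equation}
\label{p3.3}
\end{proposition}
\pf With $Q(u)=e^{2u}-1-2u$, equation (\ref{3.5}) reads
\[
(-\Delta+V)u=Wu+\phi+kQ(u)+fe^{2u}.
\]
By (\ref{3.1}) and (\ref{3.4}), it holds for $u=Sy$ and $\phi=Ty$ if $y$ is a
fixed point of
\[
\Phi(y)=G\bigl(kQ(Sy)+fe^{2Sy}\bigr).
\]
Put $\alpha=\|G|k|\|_\infty$, $\eta=\|G|f|\|_\infty$ and $s=\|S\|$. Choose
$\rho>0$ with
\[
s\rho\le \tfrac12,\qquad 24\,\alpha s^2\rho\le 1,\qquad
(s+\|T\|)\rho\le\delta.
\]
By (\ref{3.2}), we can choose the $\ep_j$ so that the hypothesis on $f$ gives
$\eta\le\rho/12$. For $|t|\le 1/2$ we have $e^{2t}\le 3$,
$|Q'(t)|\le 12|t|$ and $|Q(t)|\le 6t^2$. So on the ball
$\|y\|_\infty\le\rho$,
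\[
\|\Phi(y)\|_\infty\le 6\alpha s^2\rho^2+3\eta\le\rho,
\]
and the Lipschitz constant of $\Phi$ is at most
$12\alpha s^2\rho+6s\eta\le 3/4$. Hence $\Phi$ has a fixed point in this
ball.
\epf

\noindent
{\bf Remark 3.1.} Equation (\ref{3.5}) says that $e^{2u}g_1$ has curvature
$k+f+\phi e^{-2u}$. Since $u$ is bounded, this metric is complete if $g_1$
is. In case I) we have $\phi=0$, while $k+f$ may be positive near some of the
ends.

\section{Approximation by diffeomorphisms}

We have no information about the size of the $\ep_j$, so we must be able to
approximate $k$ at an arbitrary rate. Say that $k\in L^\infty_\loc$ is
{\it subordinate} to $K$ if there are integers $0=m(0)<m(1)<\cdots$ such that
\begin{equation}
k(x)\in\overline{K(U_n(x))}\quad\mbox{ for }\ x\notin C_{m(n)},\ \ n\ge 0.
\label{4.1}
\end{equation}
For $n=0$ this says that $k$ takes its values in $\overline{K(M)}$. The
notion does not depend on the exhaustion, and it is unaffected when $K$ is
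composed with a compactly supported diffeomorphism. The next lemma is a
noncompact version of the approximation theorem in \cite{KW3}. The elementary
facts about isotopies used in this section can be found in Chapter 8 of
\cite{Hi}.

\begin{lemma} Let $k$ be subordinate to $K$. Let $D\subset\inte C_1$ be
either empty or a smoothly embedded closed disk on which $K=k$ and
$dK\neq 0$. Given any numbers $\ep_j>0$, there is a diffeomorphism $\psi$,
isotopic to the identity and equal to it on $D$, such that
\begin{equation}
\|K\circ\psi-k\|_{L^2(A_j)}\le\ep_j,\qquad\forall\ j.
\label{4.2}
\end{equation}
\label{l4.1}
\end{lemma}
\pf Triangulate separately each of the compact surfaces
$\overline{A_j}\setminus\inte D$. Let $T_i$ be the open triangles and $k_i$
the mean value of $k$ on $T_i$. We take the triangulations so fine that the
step function with values $k_i$ is within $\ep_j/3$ of $k$ in
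$L^2(A_j\setminus D)$.

For $T_i\subset A_j$, let $n$ be the largest integer with $m(n)\le j-1$. If
$n\ge 1$, let $V_i$ be the component of $M\setminus C_n$ containing $T_i$; if
$n=0$, let $V_i=M\setminus D$. These connected open sets form a locally
finite family. Since $K$ has no critical point in $D$, we have
$K(D)=K(\pa D)$, and so $\overline{K(M\setminus D)}=\overline{K(M)}$. Thus,
by (\ref{4.1}), the interval $\overline{K(V_i)}$ contains $k_i$ in all cases.
Choose points $b_i\in T_i$ and $p_i\in V_i$, all distinct, such that
\begin{equation}
|K(p_i)-k_i|<\eta_j=\tfrac13\,\ep_j\,(\mbox{Area }A_j)^{-1/2}
\quad\mbox{ when }\ T_i\subset A_j.
\label{4.3}
\end{equation}

We first construct a diffeomorphism $\psi_1$ with $\psi_1(b_i)=p_i$ for all
$i$. Join $b_i$ to $p_i$ by a path $\gamma_i$ in $V_i$. A compact set meets
only finitely many of these paths. Hence there is a subsequence
$F_1,F_2,\dots$ of the exhaustion such that every path meeting $F_l$ lies in
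$\inte F_{l+1}$. Put $F_0=D$, and let $l(i)$ be the least $l\ge 1$ for which
$\gamma_i$ meets $F_l$. Then $\gamma_i\subset O_{l(i)}$, where
\[
O_l=(\inte F_{l+1})\setminus F_{l-1}.
\]
On a connected surface, any finite list of distinct points can be carried to
any other such list of the same length by a compactly supported isotopy.
Apply this in the components of $O_l$, which contains only finitely many of
our points. We get a diffeomorphism $\theta_l$, isotopic to the identity with
compact support in $O_l$, which sends $b_i$ to $p_i$ if $l(i)=l$, and fixes
both $b_i$ and $p_i$ if $l(i)\neq l$. The sets $O_l$ with $l$ even are
disjoint and locally finite, so the corresponding $\theta_l$ combine to a
single diffeomorphism, isotopic to the identity. The same is true for odd
$l$. Let $\psi_1$ be the composition of these two maps.

The function $K\circ\psi_1$ is bounded on $T_i$, and by (\ref{4.3}) it is
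within $\eta_j$ of $k_i$ on a neighborhood $N_i\subset T_i$ of $b_i$. Since
$T_i$ is diffeomorphic to $\RR^2$, any compact set $L_i\subset T_i$ can be
moved into $N_i$ by an isotopy with compact support in $T_i$. Doing this in
all the triangles at once gives a diffeomorphism $\psi_2$, and we set
$\psi=\psi_1\circ\psi_2$. On $L_i$ we have $|K\circ\psi-k_i|<\eta_j$. On
$T_i\setminus L_i$ this quantity has a bound that does not depend on $L_i$.
If the sets $T_i\setminus L_i$ have small enough area, they contribute at
most $\ep_j/3$ to the norm on $A_j$, and (\ref{4.2}) follows.
\epf

\noindent
{\bf Definition.} A {\it model} for $K$ is a complete metric
$g_1=e^{2v}g_0$, of the regularity considered in \S{3}, whose curvature $k$
is subordinate to $K$ and satisfies one of the following:
\begin{itemize}
\item[I)] $k\le 0$ and $k\not\equiv 0$.
\item[II)] $k\le 0$ outside a compact set, and there are points $b$ and $p$
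such that $v$ is smooth near $b$, $k(b)=K(p)$, $dk(b)\neq 0$ and
$dK(p)\neq 0$.
\end{itemize}

\begin{proposition} If $K$ has a model, then $K$ is realizable.
\label{p4.2}
\end{proposition}
\pf In case I), take the $\ep_j$ from Proposition \ref{p3.3}, take $\psi$
from Lemma \ref{l4.1}, and solve (\ref{3.5}) with $f=K\circ\psi-k$. The
metric $e^{2u}g_1$ is complete, and $u+v\in W^{2,2}_\loc$ solves (\ref{1.1})
with $K\circ\psi$ in place of $K$. By elliptic regularity $u+v$ is smooth.

In case II) we first arrange that $K=k$ near $b$. After composing $K$ with a
compactly supported isotopy, we may assume $p=b$. Complete $K$ and $k$ to
charts $(K,y)$ and $(k,y')$ near $b$, with the same orientation and with
$y(b)=y'(b)$. The germ of a diffeomorphism carrying one chart to the other
fixes $b$ and preserves orientation. So it agrees near $b$ with a compactly
supported diffeomorphism isotopic to the identity. Composing $K$ with this
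map, we get $K=k=x_1$ in a chart $(x_1,x_2)$ about $b$. Let $D$ be a small
closed coordinate disk in this chart. Discarding the first few sets of the
exhaustion, we may assume $D\subset\inte C_1$.

This fixes the space $E$. Given $\delta>0$, choose the $\ep_j$, then $\psi$,
and then $(u,\phi)$, as before. We have
\[
-\Delta_0(u+v)+K_0=(K\circ\psi)e^{2(u+v)}+\phi e^{2v},
\]
and $\phi e^{2v}$ is smooth. So $e^{2u}g_1$ is a smooth complete metric, with
curvature $K\circ\psi+q$, where $q=\phi e^{-2u}$. On $D$ we have $f=0$, so
(\ref{3.5}) gives $\Delta u=O(\delta)$ there. The elements of $E$ are
supported in a fixed compact subset of $\inte D$, and interior estimates
yield $\|q\|_{C^1}=O(\delta)$. For small $\delta$, the maps
\[
\theta_t(x_1,x_2)=\bigl(x_1+t\,q(x_1,x_2),\,x_2\bigr),\qquad 0\le t\le 1,
\]
therefore form an isotopy supported in $D$. Since $K\circ\psi=x_1$ on $D$, we
have $K\circ\psi\circ\theta_1=K\circ\psi+q$ on $M$.
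\epf

\section{Surfaces with a Poincar\'e metric}

In this section $M$ is not exceptional, and $K$ satisfies A)--C). In
particular $K$ is negative somewhere. For the existence and uniqueness of
$g_P$ on an oriented surface, see for instance \cite{MT}, \S{1} and \S{7}. In
the nonorientable case, uniqueness shows that the Poincar\'e metric of the
double cover descends to $M$.

Call a puncture {\it flat} if $K\ge 0$ near it. By A), $\liminf K=0$ at such
a puncture. Our model will be a cylinder there, and will have negative
curvature elsewhere. There may be infinitely many flat punctures,
accumulating at other ends, and the negative values of $K$ near an end may
tend to $0$ or to $-\infty$. The function $h$ in the next lemma provides
barriers that leave room for all of this.

\begin{lemma} There are disjoint closed neighborhoods
$Z_e\cong S^1\times[0,\infty)$ of the flat punctures, forming a locally
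finite family with union $Z\neq M$, a conformal metric $g_*$ of class
$C^{1,1}_\loc$ with curvature $k_*$, and a locally Lipschitz function
$h\ge 1$, such that
\begin{itemize}
\item[1)] $k_*=0$ on $Z$, and $-2\le k_*\le -1/2$ on $M\setminus Z$;
\item[2)] $\Delta_*h\le\frac14\,1_{M\setminus Z}$ in the sense of
distributions;
\item[3)] $h(x)\to\infty$ as $x$ leaves every compact subset of $M$ while
staying outside $Z$;
\item[4)] $e^{-2h}g_*$ is complete.
\end{itemize}
\label{l5.1}
\end{lemma}
\pf Let $d$ be the $g_P$-distance from a fixed point, and put
\[
h_0=1+\tfrac1{16}\log(1+d^2).
\]
This function is proper, and $e^{-2h_0}g_P$ is complete. The Laplacian
comparison theorem (\cite{SY}, Chapter I) gives
$\Delta_P(d^2)\le 2+2d\coth d\le 4(1+d^2)$ in the sense of distributions.
Since $h_0$ is an increasing concave function of $d^2$, we get
$\Delta_Ph_0\le 1/4$.

Each flat puncture $e$ has a closed neighborhood $N_e=\{s\ge s_e\}$, with
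$s_e>0$, on which $g_P=s^{-2}(ds^2+d\theta^2)$. Enumerating these punctures
and shrinking the neighborhoods in turn, we make them disjoint and locally
finite. Choose $c_e>\max_{\pa N_e}h_0$. Let $h=\min(h_0,c_e)$ on $N_e$, and
$h=h_0$ elsewhere. Then $h=h_0$ near $\pa N_e$, and $\Delta_Ph\le 1/4$,
because the minimum of two supersolutions is a supersolution. There is
$s_e'>s_e+1$ such that $h=c_e$ for $s\ge s_e'$.

Let $\chi(s)$ be a smooth cutoff with values in $[0,1]$, equal to $0$ near
$s_e$ and to $1$ for $s\ge s_e+1$. For $0<\beta<\pi/(2s_e')$, put
$Z_e=\{s\ge\pi/2\beta\}$, and define
\begin{equation}
g_*=\Bigl(\frac{\beta s}{\sin\beta s}\Bigr)^{2\chi(s)}g_P\
\mbox{ on }\ N_e\setminus Z_e,\qquad
g_*=\beta^2(ds^2+d\theta^2)\ \mbox{ on }\ Z_e.
\label{5.1}
\end{equation}
Outside the sets $N_e$, let $g_*=g_P$. For $s_e+1\le s\le\pi/2\beta$ this
metric is $(\beta/\sin\beta s)^2(ds^2+d\theta^2)$, which has curvature $-1$
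and meets the cylinder to first order. On $s_e\le s\le s_e+1$ it tends to
$g_P$ in $C^2$ as $\beta\to 0$. So 1) holds if $\beta=\beta_e$ is small.

We have $g_*\ge g_P$ and $h\le h_0$, which gives 4). Property 2) follows from
$g_*\ge g_P$, the conformal invariance of $(\Delta h)\,dA$, and the fact that
$h$ is constant near each $Z_e$. Finally, $\{h\le t\}$ lies in the union of
the compact set $\{h_0\le t\}$ and the finitely many $N_e$ with $c_e\le t$.
Each $N_e\setminus Z_e$ is relatively compact, so 3) holds.
\epf

These properties persist when a positive constant is added to $h$.

\begin{lemma} Let $k$ be a measurable function with
\begin{equation}
k=0\ \mbox{ on }\ Z,\qquad
4e^{-2h}\le -k\le\tfrac14\,e^{2h}\ \mbox{ on }\ M\setminus Z.
\label{5.2}
\end{equation}
Then $k$ is the curvature of a complete metric $e^{2u}g_*$, with
$u\in W^{2,2}_\loc$ and $|u|\le h$.
\label{l5.2}
\end{lemma}
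\pf We must solve
\begin{equation}
\Delta_*u+ke^{2u}=k_*.
\label{5.3}
\end{equation}
By (\ref{5.2}) and properties 1) and 2),
\begin{equation}
\Delta_*h+ke^{2h}\le k_*\le\Delta_*(-h)+ke^{-2h}.
\label{5.4}
\end{equation}
Since $k\le 0$, minimizing the convex functional
$\int(\frac12|du|^2-\frac12ke^{2u}+k_*u)\,dA_*$ on $H^1_0(C_n)$ gives a
solution $u_n\in C^1(C_n)$ of (\ref{5.3}) that vanishes on $\pa C_n$. By
(\ref{5.4}),
\[
\Delta_*(u_n-h)\ge -k\,(e^{2u_n}-e^{2h}).
\]
The function $(u_n-h)_+$ is Lipschitz and has compact support in $\inte C_n$.
Pairing the inequality with it gives $\int|d(u_n-h)_+|^2\,dA_*\le 0$, so
$u_n\le h$. In the same way $u_n\ge -h$. By interior estimates, a subsequence
converges locally uniformly, and weakly in $W^{2,2}_\loc$, to a solution $u$
of (\ref{5.3}) with $|u|\le h$. Property 4) shows that $e^{2u}g_*$ is
complete.
\epf

\begin{proposition} If $M$ is not exceptional and $K$ satisfies A)--C), then
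$K$ has a model.
\label{p5.3}
\end{proposition}
\pf For each $n\ge 0$ and each component $U$ of $M\setminus C_n$ on which $K$
is somewhere negative, fix a negative number $\kappa_U\in K(U)$. In
particular $\kappa_M$ is defined. Add a constant to $h$ so that $k=\kappa_M$
satisfies the inequalities in (\ref{5.2}) everywhere.

If $K\ge 0$ on a component $U$, then by B) all the ends of which $U$ is a
neighborhood are flat punctures. They form a compact set of isolated points,
so they are finite in number, and $U\setminus Z$ is relatively compact. Using
this, property 3), and the fact that $M\setminus C_n$ has finitely many
components, we can choose $0=m(0)<m(1)<\cdots$ as follows: for every
$x\notin C_{m(n)}\cup Z$, the number $\kappa_{U_n(x)}$ is defined and
satisfies the inequalities in (\ref{5.2}) at $x$. Put $k=0$ on $Z$, and
\begin{equation}
k(x)=\kappa_{U_n(x)}\quad\mbox{ for }\
x\in C_{m(n+1)}\setminus\bigl(C_{m(n)}\cup Z\bigr).
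\label{5.5}
\end{equation}
By Lemma \ref{l5.2}, $k$ is the curvature of a complete conformal metric, and
it satisfies I).

It remains to see that $k$ is subordinate to $K$. For
$x\notin C_{m(n)}\cup Z$ we have $k(x)\in K(U_{n'}(x))\subset K(U_n(x))$ for
some $n'\ge n$. For $x\in Z_e$ we have $k(x)=0$, which lies in
$\overline{K(U_n(x))}$ as soon as $U_n(x)=U_n(e)$. This always holds when
$n=0$. For each $n\ge 1$ it holds for all $x\in Z$ outside a compact set,
since $C_n$ meets only finitely many of the half-cylinders $Z_e$. So
(\ref{4.1}) holds, with larger integers $m(n)$ for $n\ge 1$.
\epf

\section{The exceptional surfaces}

Write $\CC^*$ as $\RR\times S^1$, with $z=e^{s+i\theta}$. Then $\MB$ is its
quotient by $(s,\theta)\mapsto(-s,\theta+\pi)$. We look for models of the
form
\begin{equation}
dr^2+J(r)^2d\theta^2=J^2(ds^2+d\theta^2),\qquad ds=\frac{dr}{J},\qquad
J''+kJ=0,
\label{6.1}
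\end{equation}
with $J$ positive and of class $C^{1,1}_\loc$. For $\CC^*$ and $\MB$ we take
$r\in\RR$, and for $\MB$ we require $J$ to be even and $s(0)=0$. For $\CC$ we
take $r>0$, with $J(0)=0$, $J'(0)=1$, and $k$ constant near $0$. Such a
metric is complete. If $J$ grows at most linearly, then $s$ ranges over all
of $\RR$, so (\ref{6.1}) defines a metric in the given conformal class.

We first describe the metric near an end $e$. By A), for each $n\ge 0$ there
is a number $\kappa_n\le 0$ in $\overline{K(U_n(e))}$. If $K$ is negative
somewhere, we take $\kappa_0<0$. Let $k_e=\kappa_n$ on $[n,n+1)$.

\begin{lemma} The equation $J''+k_eJ=0$ has a positive, nonincreasing
solution $J_e$ on $[0,\infty)$ with $J_e(0)=1$. If $\kappa_0<0$, then
$J_e'(0)<0$.
\label{l6.1}
\end{lemma}
\pf Since $k_e\le 0$, there is a unique solution on $[0,R]$ with $J(0)=1$ and
$J(R)=0$. It is positive and decreasing on $[0,R)$, and it increases with
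$R$. Let $J_e$ be the limit as $R\to\infty$. If $\kappa_0<0$, then $J_e''>0$
on $(0,1)$, so $J_e'(0)<J_e'(1)\le 0$.
\epf

\begin{proposition} If $M$ is exceptional and $K\not\equiv 0$ satisfies A),
C) and D), then $K$ has a model.
\label{p6.2}
\end{proposition}
\pf Suppose first that $K\le 0$. By D) there is an end $e_+$ at which
$\limsup K=0$, and we let $r\to+\infty$ correspond to $e_+$. Let $-a^2$, with
$a>0$, be a value of $K$. On $\CC$, take $J=a^{-1}\sinh ar$ for $r\le 1$. On
$\MB$, take $J=\cosh ar$ for $|r|\le 1$. On $\CC^*$, take $J(r)=J_{e_-}(-r)$
for $r\le 0$, where $e_-$ is the other end. In each case continue $J$
linearly, as a $C^1$ function; it remains positive. The curvature is
nonpositive, is not identically zero, and vanishes near $e_+$. It is
subordinate to $K$, so we have a model satisfying I).

Now suppose that $K$ is positive somewhere. By A), $K(M)$ contains an
interval $(0,a^2)$, and by Sard's theorem this interval contains a regular
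value $c$ of $K$. If $M$ is not $\CC$, then $K$ is negative somewhere, by C),
so $J_e'(0)<0$ for each end $e$.

Given $r_1>0$, choose a smooth even function $\kappa(r)$, constant near $0$,
with values in a compact subset of $(0,a^2)$, such that $\kappa(r_1)=c$ and
$\kappa'(r_1)\neq 0$. Solve $J''+\kappa J=0$, with $(J(0),J'(0))=(0,1)$ if
$M=\CC$, and $(J(0),J'(0))=(1,0)$ otherwise. The function $w=J'/J$ satisfies
\[
w'=-\kappa-w^2.
\]
As $r$ increases from $0$ to the first positive zero of $J$, it decreases
from $+\infty$, respectively from $0$, to $-\infty$. So for each end $e$
there is $r_e>0$ in this interval with $w(r_e)=J_e'(0)$. Comparison with
$a\cot ar$, respectively $-a\tan ar$, gives a positive lower bound for $r_e$
that depends only on $a$ and $J_e'(0)$. We may therefore choose $r_1$ so that
$r_1<r_e$ for each $e$.

For the end $e$ at $r=+\infty$, replace $J$ on $r\ge r_e$ by
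$J(r_e)J_e(r-r_e)$. The result is $C^{1,1}_\loc$ and bounded. On $\CC^*$ make
the corresponding change for $r<0$, using the other end, and on $\MB$ extend
evenly. The curvature is subordinate to $K$, and II) holds with $b$ on the
circle $r=r_1$.
\epf

If $M$ is exceptional and $K\equiv 0$, the complete flat metric realizes $K$.
Together with Propositions \ref{p2.1}, \ref{p4.2}, \ref{p5.3} and \ref{p6.2},
this proves Theorem \ref{t1.1}.

\section{Other classes of complete metrics}

We first drop the requirement that the conformal class be given.

\medskip\noindent
{\bf Proof of Corollary \ref{c1.2}:} If $K$ is the curvature of a complete
metric, apply Proposition \ref{p2.1} to its conformal class. Punctures are
annular, and A) and B) give $\liminf K\le 0$ at every end. So a)--c) hold.

Conversely, assume a)--c). Choose disjoint, locally finite closed
neighborhoods of the annular ends, and a metric $g_0$ for which each of them
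is a product half-cylinder. The punctures of $[g_0]$ are then exactly the
annular ends, and $M$ is exceptional exactly when it is the plane, the
cylinder or the M\"obius band. Thus A)--C) hold. Condition D) can fail only
if $M$ is one of these three surfaces and $K$ is negative outside a compact
set. In that case we give $M$ instead the conformal structure of the unit
disk, of the annulus $\{1/2<|z|<2\}$, or of the quotient of this annulus by
$z\sim-1/\bar z$. These surfaces have no punctures and are not exceptional,
so A)--D) hold. In either case Theorem \ref{t1.1} provides a complete metric
$g$ with curvature $K\circ\psi$, and $(\psi^{-1})^*g$ has curvature $K$.
\epf

In the other direction, one can ask for more than completeness.

\begin{proposition} Suppose $M$ is not exceptional, and let
$K\in C^\infty(M)$. The following are equivalent.
\begin{itemize}
\item[1)] There are a bounded smooth function $u$ and a diffeomorphism
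$\psi$, isotopic to the identity, such that $e^{2u}g_P$ has curvature
$K\circ\psi$.
\item[2)] There is a compact interval $I\subset(-\infty,0)$ such that $K$
takes a value in $I$ on every neighborhood of every end.
\end{itemize}
\label{p7.1}
\end{proposition}
\pf Assume 2). Choose all the numbers $\kappa_U$ in $I$, and define $k$ by
(\ref{5.5}), with $m(n)=n$ and $Z=\emptyset$. The proof of Lemma \ref{l5.2}
applies with $g_*=g_P$ and $h$ a large constant. It gives a model whose ratio
to $g_P$ is bounded above and below. Proposition \ref{p4.2} changes this
metric by a bounded conformal factor, so 1) holds.

Assume 1). As before we may take $\psi$ to be the identity. Let $|u|\le A$,
and lift the equation $\Delta_Pu=-1-Ke^{2u}$ to the hyperbolic plane. Put
$I=[-\frac32e^{2A},-\frac12e^{-2A}]$. If $K$ omits $I$ on a ball of radius
$R$, then by connectedness either $\Delta_Pu\le-1/2$ throughout the ball, or
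$\Delta_Pu\ge 1/2$ throughout. With $r$ the distance from the center, we have
$\Delta_P\log\cosh(r/2)=1/2$. In both cases the maximum principle gives
$\log\cosh(R/2)\le 2A$. Every neighborhood of an end contains $g_P$-balls of
arbitrarily large radius, so 2) follows.
\epf

\noindent
{\bf Remark 7.1.} The map $\psi$ of Lemma \ref{l4.1} is in general highly
distorted, and our results do not characterize the functions $K$ for which
(\ref{1.1}) itself has a complete solution. For that problem, Proposition
\ref{p3.3} gives a stability statement. If $k\le 0$, $k\not\equiv 0$, is the
curvature of a complete conformal metric, then so is every smooth function
that is close enough to $k$ in each of the spaces $L^2(A_j)$.

\end{document}
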